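\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Multi-degrees of Images in Products of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multi-degrees of a subvariety of a product of Grassmannians are its degrees against the Schubert classes. We prove that for every irreducible subvariety these numbers satisfy a symmetric exchange inequality, in which boxes are traded between two Young diagrams. The same holds for the Schur numbers of nef vector bundles. It follows that the diagrams with nonzero degree are the bases of a poset matroid. In characteristic zero we determine the sets of diagrams that occur: they are exactly those given by closures of linear spaces of matrices.
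\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main Result}
Let $k$ be an algebraically closed field; varieties are irreducible and reduced. Write $\Gr(V,e)$ for the Grassmannian of rank $e$ quotients of $V$. Let $X$ be the closure of the image of a rational map from a variety to
$$Y=\prod_{i=1}^n\Gr(V_i,e_i).$$
We ask which Schubert classes have nonzero degree on $X$, and how these degrees constrain one another.

We work a little more generally. Let $X$ be any projective variety of dimension $d$, with vector bundles $E_1,\dots,E_n$ of ranks $e_1,\dots,e_n$. Call these bundles \emph{admissible} if they are all globally generated, or if $k=\mathbb C$ and they are all nef. For $X\subset Y$ we always take the tautological quotient bundles.

A \emph{box} is a triple $(i;p,q)$ with $1\le i\le n$, $1\le p\le e_i$ and $q\ge1$. We put $(i;p,q)\le(i;p',q')$ if $p\le p'$ and $q\le q'$. Boxes with different $i$ are incomparable. A \emph{diagram} is a finite lower set of boxes. Equivalently, it is a tuple $\lambda=(\lambda^1,\dots,\lambda^n)$ of partitions in which $\lambda^i$ has at most $e_i$ rows. We write $\lambda+b$ and $\lambda-a$ for adding and removing a box. For $|\lambda|=d$ define the \emph{Schur number}
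$$c(\lambda)=\int_X s_{\lambda^1}(E_1)\cdots s_{\lambda^n}(E_n),$$
where the Schur polynomials are evaluated at the Chern roots. Thus $s_{(1^j)}(E)=c_j(E)$. For $X\subset Y$ the numbers $c(\lambda)$ are the coefficients of $[X]$ in the Schubert basis.

\begin{thm}\label{main}
Let $E_1,\dots,E_n$ be admissible. Let $\lambda,\nu$ be diagrams of size $d$, let $a$ be a maximal box of $\lambda$ with $a\notin\nu$, and put $m=|\lambda\setminus\nu|$. Then there are boxes $a'\le a$ in $\lambda\setminus\nu$ and $b\le b'$ in $\nu\setminus\lambda$ such that $\lambda-a+b$ and $\nu-b'+a'$ are diagrams and
$$c(\lambda)\,c(\nu)\ \le\ 4^{m-1}\,c(\lambda-a+b)\,c(\nu-b'+a').$$
\end{thm}

The constant does not depend on $X$, on the bundles or on the characteristic. To state the consequence for vanishing, fix a very ample line bundle $H$ with first Chern class $h$. Extend $c$ to diagrams with $|\lambda|\le d$ by inserting $h^{d-|\lambda|}$ in the integral. Call $\lambda$ \emph{independent} if $|\lambda|\le d$ and $c(\lambda)>0$.

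\begin{thm}\label{matroid}
For admissible bundles the independent diagrams form a poset matroid:
\begin{itemize}
\item[(i)] the empty diagram is independent, and so is every subdiagram of an independent diagram;
\item[(ii)] if $\lambda$ and $\nu$ are independent and $|\lambda|<|\nu|$, then $\lambda+b$ is an independent diagram for some box $b\in\nu\setminus\lambda$.
\end{itemize}
The rank function $r(\nu)=\max\{|\lambda|:\lambda\subset\nu\text{ independent}\}$ is submodular.
\end{thm}

Finally, let $T$ be the space of $n$-tuples of matrices of sizes $e_i\times(\dim V_i-e_i)$, which is an affine chart of $Y$. Its coordinates are indexed by the boxes of a diagram $\Lambda$, a union of $n$ rectangles. Given a linear subspace $L\subset T$, move it by general row and column operations in each factor. For a diagram $\nu\subset\Lambda$, let $d_\nu$ be the dimension of the subspace of the moved $L$ on which all entries in $\nu$ vanish. Set
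$$M(L)=\{\lambda\subset\Lambda:\ |\lambda|=\dim L,\ d_\lambda=0\}.$$

\begin{thm}\label{linear}
Let $k$ have characteristic zero. A set of diagrams is the support $\{\lambda:|\lambda|=\dim X,\ c(\lambda)>0\}$ of a subvariety $X\subset Y$ if and only if it equals $M(L)$ for a linear subspace $L\subset T$. Given $X$, one may take for $L$ its tangent space at a general point, and then $r(\nu)=\dim X-d_\nu$ for all diagrams $\nu\subset\Lambda$. Given $L$, one may take for $X$ the closure of $L$ in $Y$.
\end{thm}

\subsection*{Background and Motivation}
The case in which all $e_i=1$ has been studied in detail. Li \cite{Li} computed the multi-degrees of the image of a projective space under a tuple of linear projections. Their support is cut out by inequalities involving only the dimensions of the intersections of the centers. Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite{CCLMZ} showed that the support of any subvariety of a product of projective spaces is the set of bases of a polymatroid. Br\"and\'en and Huh \cite{BH} obtained the same conclusion for nef divisors from the theory of Lorentzian polynomials. In that theory the logarithms of the coefficients are M-concave up to a bounded error; see also \cite{BHKL}. When all $e_i=1$, our theorems specialize to these structural results.

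Grassmannians are the next targets one meets. For instance, they arise when cameras observe lines instead of points, and in degenerations defined by lattices. The literal extension of the polymatroid theorem to them is false: the support need not be the set of lattice points of a convex polytope (Example \ref{nonconvex}). The structure that survives is that of a poset matroid, or distributive supermatroid, in the sense of \cite{DIW,BNP}. The twist in Theorem \ref{main}, with $a'\le a$ and $b\le b'$ in place of equalities, cannot be avoided (Example \ref{hooks}).

A second motivation is the theorem of Fulton and Lazarsfeld \cite{FL}, by which Schur numbers of nef bundles are nonnegative. Theorem \ref{matroid} describes the pattern in which they can vanish. For one line bundle, this pattern is the numerical dimension.

The earlier work closest to ours concerns Hodge index inequalities. Ross and Toma \cite{RT} proved the Hodge--Riemann property for Schur classes of ample bundles, and Larson and Stapledon \cite{LS} have recently obtained further positivity and log-concavity properties of Schur classes. Coskun and Ross \cite{CR} used the Hodge index theorem to study which classes in a Grassmannian are represented by irreducible subvarieties. Our Proposition \ref{hodge} is a local statement of this kind, and it follows quickly from known theorems. The new point is the passage from it to arbitrary pairs of diagrams. For this we adapt Murota's proof that local exchange implies global exchange for M-convex functions \cite[Chapter 6]{Mur}, using weights that decrease along the poset of boxes. Weights of this kind also occur in the greedoid inequalities of Chan and Pak \cite{CP}.

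Testing Schubert conditions on tangent spaces, as in Theorem \ref{linear}, is a familiar method \cite{Bry,Bel,PS}. Closures of linear spaces were studied in products of lines in \cite{AB}, and for pencils of matrices in Grassmannians in \cite{GGK}.

We do not determine which vectors of Schur numbers occur. That problem is open already for line bundles \cite{Huh}. We also do not classify the supports for nef bundles or in positive characteristic, and we do not claim that the constant $4^{m-1}$ is optimal.

\subsection*{Structure of the Paper}
Section 2 describes Schur numbers as top Chern numbers on a flag bundle, and shows how to perturb them to positive numbers. Section 3 establishes the local inequalities. Theorem \ref{main} is proved in Section 4. Theorem \ref{matroid} is deduced in Section 5, together with some applications. Section 6 treats the linear model and proves Theorem \ref{linear}.

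\section{Descriptions of the Schur numbers}

Admissibility is preserved by pullbacks, direct sums, quotients, and tensor products with globally generated line bundles. We use this without comment.

\subsection{Top Chern classes}

\begin{Lemma}\label{top}
Let $\mathcal F$ be an admissible bundle of rank $e$ on a projective variety $Z$ of dimension $N$.
\begin{itemize}
\item[(i)] If $e=N$, then $\int_Zc_e(\mathcal F)\ge0$.
\item[(ii)] If $e=N-2$, then the form $(D,D')\mapsto\int_Zc_e(\mathcal F)DD'$ on $N^1(Z)_{\mathbb R}$ has at most one positive eigenvalue.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose first that $\mathcal F$ is generated by a finite-dimensional space $W$ of sections. The scheme $\mathcal Z=\{(z,w):w(z)=0\}\subset Z\times W$ is a vector bundle over $Z$, so it is integral. Locally over $Z$ its equations are $e$ independent linear coordinates on $W$, so they form a regular sequence.

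Let $K=k(W)$, and let $S\subset Z_K$ be the generic fiber of $\mathcal Z\to W$. It is either empty or integral of dimension $N-e$, and $[S]=c_e(\mathcal F)\cap[Z_K]$ by \cite[\S14.1]{Ful}. This proves (i).

For (ii) we may assume $S\neq\emptyset$. The components of $S_{\overline K}$ are conjugate over $K$, and our divisor classes are defined over $k$. The form is therefore a positive multiple of the intersection form on one component. Now apply the Hodge index theorem on a resolution of that surface.

Suppose next that $k=\mathbb C$ and $\mathcal F$ is nef. Passing to a resolution, we may assume that $Z$ is smooth. Part (i) is \cite[Theorem 8.2.1]{Laz}. For (ii) we use the following case of the main theorem of \cite{RT}: if $\mathcal F$ is ample of rank $N-2$ on a smooth complex projective $N$-fold, then the form defined by $c_{N-2}(\mathcal F)$ on $H^{1,1}(Z,\mathbb R)$ has exactly one positive eigenvalue.

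Choose an ample line bundle $A$ on $Z$. For each $l\ge1$ there is a finite cover $\pi:Z'\to Z$, with $Z'$ smooth, such that $\pi^*A\cong(A')^{\otimes l}$ \cite[Theorem 4.1.10]{Laz}. The bundle $\pi^*\mathcal F\otimes A'$ is ample. Pull its form back to $N^1(Z)_{\mathbb R}$, divide by $\deg\pi$, and let $l\to\infty$. The limit is the form in (ii). Having at most one positive eigenvalue is a closed condition.
\end{proof}

\subsection{Description on the flag bundle}

Let $\rho:Z\to X$ be the fiber product of the complete flag bundles of the $E_i$. It has dimension $d+\sum_i\binom{e_i}2$, and it carries tautological quotients
$$\rho^*E_i=Q_{i,e_i}\to\cdots\to Q_{i,1}\to Q_{i,0}=0,\qquad \operatorname{rank}Q_{i,p}=p.$$
Put $x_{i,p}=c_1(Q_{i,p})-c_1(Q_{i,p-1})$ and $\delta_{i,p}=e_i-p$.

For one bundle of rank $e$ and any $\alpha\in\mathbb Z_{\ge0}^e$, the Gysin formula \cite[\S4.1]{FP} reads
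\begin{equation}\label{gysin}
\rho_*\,x^{\alpha+\delta}=s_\alpha:=\frac{\sum_{w\in S_e}\sgn(w)\,w(x^{\alpha+\delta})}{\prod_{p<p'}(x_p-x_{p'})}.
\end{equation}
For several bundles one takes the product. If $\alpha$ is a partition, $s_\alpha$ is the Schur polynomial. If two entries of $\alpha+\delta$ coincide, then $s_\alpha=0$. Interchanging two entries of $\alpha+\delta$ changes the sign of $s_\alpha$.

\begin{Prop}\label{flag}
For every diagram $\mu$ there is an admissible bundle $\mathcal F_\mu$ on $Z$, of rank $|\mu|+\dim Z-d$, whose top Chern class is $x^{\mu+\delta}$. In particular all Schur numbers are nonnegative.
\end{Prop}

\begin{proof}
The top Chern class of $Q_{i,p}$ is $x_{i,1}\cdots x_{i,p}$. Let $\mathcal F_\mu$ be the direct sum in which $Q_{i,p}$ occurs $\mu^i_p-\mu^i_{p+1}+1$ times for $p<e_i$, and $\mu^i_{e_i}$ times for $p=e_i$. Its top Chern class is $x^{\mu+\delta}$. The last assertion follows from \eqref{gysin} and Lemma \ref{top}(i).
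\end{proof}

\subsection{Perturbation}

\begin{Lemma}\label{perturb}
The vector $(c(\lambda))_{|\lambda|=d}$ is a limit of positive multiples of vectors of Schur numbers which come from admissible bundles of the same ranks on $d$-dimensional varieties, and which have all entries strictly positive.
\end{Lemma}

\begin{proof}
Define $c_t(\lambda)$ by adding $th$ to every Chern root. This is a polynomial in $t$ with $c_0(\lambda)=c(\lambda)$. Its coefficient of $t^d$ is $\prod_is_{\lambda^i}(1,\dots,1)\int_Xh^d$, which is positive.

Embed $X$ in a projective space by $H$, and take its preimage under the map that raises all coordinates to the power $l$. Let $\pi:X_l\to X$ be a reduced component of the preimage that dominates $X$. Then $\pi^*H\cong H_l^{\otimes l}$ with $H_l$ globally generated. The bundles $\pi^*E_i\otimes H_l$ are admissible, and their Schur numbers are $\deg(\pi)\,c_{1/l}(\lambda)$. These are nonnegative by Proposition \ref{flag}. They are nonzero for all large $l$, because a nonzero polynomial has finitely many roots.
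\end{proof}

\section{The local inequalities}

In this section we compare the diagrams obtained by adding two boxes to a fixed diagram $\mu$ of size $d-2$.

\begin{Def}
A \emph{corner} of $\mu$ is a box $u\notin\mu$ such that $\mu+u$ is a diagram. A \emph{domino at} a corner $u$ is a pair $\{u,u'\}$ with $u'>u$ such that $\mu+u+u'$ is a diagram. Given a function $c$ on diagrams of size $d$, let $\Theta^\mu$ be the symmetric matrix indexed by the corners of $\mu$ with entries
$$\Theta^\mu_{uv}=c(\mu+u+v)\quad(u\ne v),\qquad \Theta^\mu_{uu}=\sum_{\text{dominoes }\{u,u'\}\text{ at }u}c(\mu+u+u').$$
\end{Def}

There are at most two dominoes at a corner, one horizontal and one vertical.

\begin{Prop}\label{hodge}
For the Schur numbers of admissible bundles, every $\Theta^\mu$ has at most one positive eigenvalue.
\end{Prop}

\begin{proof}
Let $u$ be a corner in row $p$ of $\mu^i$. Let $R_u$ be the set of rows of $\mu^i$, among rows $1,\dots,e_i$, whose length is $\mu^i_p$. It is an interval with first element $p$. Put $D_u=\sum_{j\in R_u}x_{i,j}$. We claim that
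\begin{equation}\label{gram}
\Theta^\mu_{uv}=\int_Zx^{\mu+\delta}D_uD_v .
\end{equation}
The proposition then follows from Proposition \ref{flag} and Lemma \ref{top}(ii).

To prove \eqref{gram}, expand the right side and apply \eqref{gysin}. Write $\varepsilon_j$ for the unit vector of row $j$. Along $R_u$ the entries of $\mu+\delta$ are consecutive integers in decreasing order.

Suppose $u\ne v$, and consider the term $s_{\mu+\varepsilon_j+\varepsilon_{j'}}$ with $j\in R_u$ and $j'\in R_v$. If $j$ is not the first row of $R_u$, then the entries in rows $j-1$ and $j$ become equal, and the term vanishes. The same holds for $j'$. Only $c(\mu+u+v)$ remains.

Suppose $u=v$. We must compute
$$\sum_{j\in R_u}s_{\mu+2\varepsilon_j}+2\sum_{j<j'\text{ in }R_u}s_{\mu+\varepsilon_j+\varepsilon_{j'}}.$$
The term $s_{\mu+2\varepsilon_p}$ is the contribution of the horizontal domino if that domino exists. Otherwise row $p-1$ has length $\mu^i_p+1$, and the term vanishes. If $p+1\in R_u$, which is the condition for the vertical domino to exist, then $s_{\mu+2\varepsilon_{p+1}}=-s_{\mu+\varepsilon_p+\varepsilon_{p+1}}$. Together with the term $2s_{\mu+\varepsilon_p+\varepsilon_{p+1}}$ this gives the vertical domino exactly once. Every other term has a repeated entry. This proves \eqref{gram}.
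\end{proof}

We use the proposition through the following known consequence; compare \cite{HHMWW,BHKL}.

\begin{Lemma}\label{four}
Let $\Theta$ be a real symmetric matrix with nonnegative entries and at most one positive eigenvalue. For any indices $v,v',u,u'$, not necessarily distinct,
$$\Theta_{vv'}\Theta_{uu'}\le4\max\{\Theta_{vu}\Theta_{v'u'},\ \Theta_{vu'}\Theta_{v'u}\}.$$
\end{Lemma}

\begin{proof}
The $4\times4$ matrix obtained from $\Theta$ by using these indices has at most one positive eigenvalue. Replacing its diagonal by zero subtracts a positive semidefinite matrix, so it preserves this property. The resulting matrix has trace zero, and hence its determinant is at most zero.

Write $\alpha^2,\beta^2,\gamma^2$ for the three products in the statement, with $\alpha,\beta,\gamma\ge0$. The determinant equals
$$-(\alpha+\beta+\gamma)(-\alpha+\beta+\gamma)(\alpha-\beta+\gamma)(\alpha+\beta-\gamma).$$
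If $\alpha>\beta+\gamma$, this is positive. Hence $\alpha\le\beta+\gamma\le2\max\{\beta,\gamma\}$.
\end{proof}

\section{The exchange inequality}

The main step of this section is purely combinatorial.

\begin{Prop}\label{global}
Let $c$ be a strictly positive function on the diagrams of size $d$, such that every $\Theta^\mu$ has at most one positive eigenvalue. Then $c$ satisfies the conclusion of Theorem \ref{main}.
\end{Prop}

We first look at an example.

\begin{example}\label{hooks}
Take one bundle of rank at least $d\geq3$, with $\lambda=(d)$ and $\nu=(1^d)$. The box $a$ is the last box of the row. The only box that can be added to $\lambda-a$ from $\nu$ is the second box of the column, while the only box that can be removed from $\nu$ is its last box. Hence $b<b'$, and similarly $a'<a$. The inequality reads
$$c\big((d)\big)\,c\big((1^d)\big)\le4^{d-2}\,c\big((d-1,1)\big)\,c\big((2,1^{d-2})\big).$$
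Now apply the theorem to each hook in turn, keeping $\nu$ fixed. We find that if the top Segre number and the top Chern number of an admissible bundle are nonzero, then so are the Schur numbers of all hooks.
\end{example}

\begin{proof}[Proof of Proposition \ref{global}]
Put $A=\lambda\setminus\nu$ and $B=\nu\setminus\lambda$. Since $\lambda$ and $\nu$ are lower sets, no box of $A$ is comparable to a box of $B$. The diagrams between $\lambda\cap\nu$ and $\lambda\cup\nu$ are therefore obtained by adding to $\lambda\cap\nu$ a lower set of $A$ and a lower set of $B$, chosen independently.

\smallskip
\emph{Weights.} If $b$ is minimal in $B$, then $\lambda-a+b$ is a diagram. For $v\in B$ put
$$w_v=\min\Big\{\frac{c(\lambda)}{c(\lambda-a+b)}\ :\ b\text{ minimal in }B,\ b\le v\Big\}.$$
Then $v\le v'$ implies $w_{v'}\le w_v$. For a diagram $\kappa$ of size $d$ between $\lambda\cap\nu$ and $\lambda\cup\nu$, put
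$$\tilde c(\kappa)=c(\kappa)\prod_{v\in\kappa\cap B}w_v .$$

\smallskip
\emph{Moves.} Let $\mathcal K$ be the set of those diagrams $\kappa$ of size $d$ between $\lambda\cap\nu$ and $\lambda\cup\nu$ that do not contain $a$. For $\kappa\in\mathcal K$ we have $|\kappa\cap B|=|A\setminus\kappa|\ge1$. A \emph{move} replaces $\kappa$ by the diagram $\kappa-v+u$, where $v$ is maximal in $\kappa\cap B$ and $u$ is minimal in $A\setminus\kappa$. Call the move \emph{low} if $u\le a$. Low moves exist because $a\notin\kappa$. Define
$$\eta(\kappa)=\max_{\text{low moves}}\frac{\tilde c(\kappa-v+u)}{\tilde c(\kappa)}.$$

\smallskip
\emph{Claim.} If $\kappa\in\mathcal K$ and $|A\setminus\kappa|\ge2$, then some move leads to a diagram $\kappa'\in\mathcal K$ with $\eta(\kappa')\le4\eta(\kappa)$.

Since $a$ is maximal in $A$, the set $A\setminus\kappa$ has a minimal element $u_0\ne a$. Among the moves that add $u_0$, choose one, $\kappa'=\kappa-v_0+u_0$, for which $\tilde c(\kappa')$ is largest. Then $\kappa'\in\mathcal K$.

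Let $\kappa''=\kappa'-v+u$ be the result of any low move from $\kappa'$. The set $\mu=\kappa-v_0-v$ is a diagram of size $d-2$, and both $v$ and $u_0$ are corners of $\mu$. Put
$$\bar v=\begin{cases}v&\text{if }v<v_0,\\ v_0&\text{otherwise,}\end{cases}\qquad\qquad
\bar u=\begin{cases}u_0&\text{if }u_0<u,\\ u&\text{otherwise.}\end{cases}$$
Then $\bar v$ and $\bar u$ are corners of $\mu$, with $\bar v\le v_0$ and $\bar u\le u\le a$.

If $v<v_0$, then $\{v,v_0\}$ is a domino at $v$. Otherwise $v$ and $v_0$ are distinct corners. In both cases $c(\kappa)\le\Theta^\mu_{v\bar v}$. In the same way $c(\kappa'')\le\Theta^\mu_{u_0\bar u}$. Lemma \ref{four} gives
$$c(\kappa)c(\kappa'')\le4\max\{c(\mu+v+u_0)\,c(\mu+\bar v+\bar u),\ c(\mu+v+\bar u)\,c(\mu+\bar v+u_0)\}.$$
Here we used that each entry on the right pairs a corner in $B$ with a corner in $A$, so that it is off the diagonal.

We now insert the weights. Apart from the boxes of $\mu$, the left side acquires the factor $w_vw_{v_0}$, and both products on the right acquire the factor $w_vw_{\bar v}$. Since $w_{v_0}\le w_{\bar v}$, the inequality remains true with $\tilde c$ in place of $c$.

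The diagrams $\mu+\bar v+\bar u$ and $\mu+v+\bar u$ result from low moves from $\kappa$. On them $\tilde c$ is at most $\eta(\kappa)\tilde c(\kappa)$. The diagrams $\mu+v+u_0$ and $\mu+\bar v+u_0$ result from moves from $\kappa$ that add $u_0$. On them $\tilde c$ is at most $\tilde c(\kappa')$, by the choice of $v_0$. Therefore
$$\tilde c(\kappa)\,\tilde c(\kappa'')\le4\,\eta(\kappa)\,\tilde c(\kappa)\,\tilde c(\kappa'),$$
which proves the claim.

\smallskip
\emph{Conclusion.} Start at $\nu\in\mathcal K$ and apply the claim $m-1$ times. We arrive at a diagram $\kappa$ with $A\setminus\kappa=\{a\}$. Thus $\kappa=\lambda-a+b_0$ with $b_0$ minimal in $B$. The only move from $\kappa$ leads to $\lambda$, so
$$\eta(\kappa)=\frac{c(\lambda)}{w_{b_0}\,c(\lambda-a+b_0)}=1.$$
It follows that $\eta(\nu)\ge4^{1-m}$. In other words, there is a low move from $\nu$ to a diagram $\nu-b'+a'$ with
$$\frac{c(\nu-b'+a')}{w_{b'}\,c(\nu)}\ge4^{1-m}.$$
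By definition, $w_{b'}=c(\lambda)/c(\lambda-a+b)$ for some minimal $b\in B$ with $b\le b'$. Substituting this gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{hodge} and \ref{global}, the theorem holds for each of the approximating vectors of Lemma \ref{perturb}. There are finitely many triples $(a',b,b')$, so one triple works along a subsequence. Pass to the limit.
\end{proof}

\section{Support of the Schur numbers}

\begin{proof}[Proof of Theorem \ref{matroid}]
Add $E_0=H$ to the list of bundles. Given $\lambda$ with $|\lambda|\le d$, let $\hat\lambda$ be the diagram of size $d$ obtained by adjoining a row of length $d-|\lambda|$ for $E_0$. Then $c(\lambda)$ is the Schur number of $\hat\lambda$. In particular it is nonnegative.

(i) The empty diagram is independent because $\int_Xh^d>0$. Let $\lambda$ be independent and let $a$ be a maximal box of $\lambda$. Apply Theorem \ref{main} to $\hat\lambda$, $\hat\emptyset$ and $a$. The box $b$ lies in the new row, so $c(\lambda-a)>0$. Every subdiagram is reached by removing maximal boxes one at a time.

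(ii) Apply Theorem \ref{main} to $\hat\lambda$ and $\hat\nu$, taking for $a$ the last box of the new row of $\hat\lambda$. Then $a'$ lies in the new row, and $b,b'$ lie in $\nu\setminus\lambda$. We obtain
$$c(\lambda)\,c(\nu)\le4^{|\nu\setminus\lambda|-1}\,c(\lambda+b)\,c(\nu-b'),$$
so $\lambda+b$ is independent.

For submodularity, let $\nu,\nu'$ be diagrams. Choose an independent subdiagram of $\nu\cap\nu'$ of size $r(\nu\cap\nu')$. By (ii) it extends to an independent $\beta\subset\nu\cup\nu'$ of size $r(\nu\cup\nu')$. By (i),
$$r(\nu)+r(\nu')\ge|\beta\cap\nu|+|\beta\cap\nu'|=|\beta|+|\beta\cap\nu\cap\nu'|\ge r(\nu\cup\nu')+r(\nu\cap\nu').\qedhere$$
\end{proof}

\begin{Cor}
Let $X$ be a subvariety of a single Grassmannian.
\begin{itemize}
\item[(i)] Any two partitions $\lambda,\nu$ in the support of $X$ are joined inside the support by $|\lambda\setminus\nu|$ steps, each of which moves one box.
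\item[(ii)] The support has a largest and a smallest element in dominance order.
\end{itemize}
\end{Cor}

\begin{proof}
Part (i) follows from Theorem \ref{main} by induction on $|\lambda\setminus\nu|$.

For (ii), note that the support is nonempty, so the maximal independent diagrams are exactly its elements. Let $\nu_j$ consist of the first $j$ rows of the rectangle $\Lambda$. Repeated use of Theorem \ref{matroid}(ii) produces an element $\beta$ of the support with $|\beta\cap\nu_j|=r(\nu_j)$ for every $j$. Every $\lambda$ in the support satisfies $|\lambda\cap\nu_j|\le r(\nu_j)$, so $\beta$ dominates $\lambda$. Using columns instead of rows gives the smallest element.
\end{proof}

\begin{Cor}
Fix partitions $\beta\subset\alpha$. The Littlewood--Richardson coefficients $c(\lambda)=c^\alpha_{\beta\lambda}$ satisfy the inequality of Theorem \ref{main}. In particular, the partitions in the Schur expansion of a skew Schur function are the bases of a poset matroid.
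\end{Cor}

\begin{proof}
In a large Grassmannian, these coefficients are the Schur numbers of the Richardson variety of the skew shape $\alpha/\beta$. This variety is irreducible of dimension $|\alpha|-|\beta|$.
\end{proof}

The next example shows that convexity, which is equivalent to the exchange property only in the presence of further structure, does not carry over from projective spaces.

\begin{example}\label{nonconvex}
Let $X=\Gr(k^4,2)$, with tautological sequence $0\to S\to\mathcal O^4\to Q\to0$. The bundles $E_1=Q$ and $E_2=S^\vee$ embed $X$ in a product of two Grassmannians. Since $s_{(1,1)}(S^\vee)=s_{(2)}(Q)$, we have
$$c\big((2,2),\emptyset\big)=c\big(\emptyset,(2,2)\big)=1,\qquad c\big((1,1),(1,1)\big)=\int_Xs_{(1,1)}(Q)\,s_{(2)}(Q)=0.$$
Thus the support contains two lattice points but not their midpoint. The path required by Theorem \ref{main} passes instead through $((2),(1,1))$ or $((1,1),(2))$.
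\end{example}

\section{The linear model}

In this section $k$ has characteristic zero, and $X\subset Y$ is a subvariety of dimension $d$. Put $G=\prod_iGL(V_i)$.

A point $y\in Y$ is a tuple of quotients $V_i\to Q_i$ with kernels $S_i$, and $T_yY=\bigoplus_i\Hom(S_i,Q_i)$. A \emph{frame} at $y$ is a choice of ordered bases of all the $S_i$ and $Q_i$. A frame identifies $T_yY$ with $T$, and changes of frame are exactly the row and column operations. Given a frame, let $K_\lambda\subset T_yY$ be the subspace on which the entries in $\lambda$ vanish.

If $\lambda\not\subset\Lambda$, its Schur class is zero. If $\lambda\subset\Lambda$, its Schur class is the class of a Schubert variety $\Omega_\lambda$ of codimension $|\lambda|$. At a point of the open cell $\Omega_\lambda^\circ$, the tangent space to the cell is $K_\lambda$ for a frame adapted to the defining flags. The stabilizer of $y$ in $G$ acts transitively on the frames at $y$. Hence the tangent spaces at $y$ of the translates $g\Omega^\circ_\lambda$ through $y$ are precisely the subspaces $K_\lambda$, as the frame varies.

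\begin{Lemma}\label{tangent}
Let $x\in X$ be a general point and $L=T_xX$. A diagram $\lambda\subset\Lambda$ is independent if and only if $L+K_\lambda=T_xY$ for a general frame at $x$.
\end{Lemma}

\begin{proof}
By Kleiman's theorem \cite{Kle}, for general $g\in G$ the intersection $X\cap g\Omega_\lambda$ is proper, and its intersection with $X_{\rm sm}\cap g\Omega^\circ_\lambda$ is dense in it. So $\lambda$ is independent if and only if the projection
$$\mathcal I=\{(x,g)\in X_{\rm sm}\times G:\ x\in g\Omega_\lambda^\circ\}\longrightarrow G$$
is dominant.

The variety $\mathcal I$ is a locally trivial fibration over $X_{\rm sm}$ with smooth irreducible fibers, so it is smooth and irreducible. The differential of the projection is surjective at $(x,g)$ exactly when $T_xX+T_x(g\Omega^\circ_\lambda)=T_xY$. By generic smoothness, the projection is dominant if and only if this holds at some point of $\mathcal I$. The condition is open, so in that case it holds at some point over a general $x$. It is also an open condition on the frame. Since there are finitely many diagrams in $\Lambda$, one general $x$ serves for all of them.
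\end{proof}

The rank formula needs one more fact. It says that, for general frames, the dependence of the corners forces the dependence of the boxes behind them.

\begin{Lemma}\label{nojump}
Let $L\subset T$ be a linear subspace. For a frame, let $\varphi_b\in L^*$ be the entry in box $b$, and let $\Phi_\kappa$ be the span of the $\varphi_b$ with $b\in\kappa$. Let $\lambda\subset\nu\subset\Lambda$ be diagrams. Suppose that for general frames $\varphi_u\in\Phi_\lambda$ for every corner $u$ of $\lambda$ that lies in $\nu$. Then $\Phi_\nu=\Phi_\lambda$ for general frames.
\end{Lemma}

\begin{proof}
Let $\mathcal O$ be a dense open set of frames on which the hypothesis holds. We show that $\varphi_b\in\Phi_\lambda$ for all $b\in\nu$ and all frames in $\mathcal O$, by induction on $b$ in the partial order. This is clear if $b\in\lambda$ or if $b$ is a corner of $\lambda$.

Otherwise, omit the index $i$ and write $b=(p,q)$. At least one of $(p,q-1)$ and $(p-1,q)$ is a box that is not in $\lambda$. The two cases are symmetric, so assume $(p,q-1)\notin\lambda$.

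Change the frame by adding $t$ times column $q$ to column $q-1$. For general $t\ne0$ the new frame still lies in $\mathcal O$. The induction hypothesis for the box $(p,q-1)$, applied in the new frame, gives
$$\varphi_{p,q-1}+t\varphi_{p,q}\ \in\ \Phi_\lambda+\operatorname{span}\{\varphi_{p',q}:(p',q-1)\in\lambda\},$$
where both sides are expressed in the old frame. Every $p'$ that occurs here is smaller than $p$. By induction, $\varphi_{p,q-1}$ and all these $\varphi_{p',q}$ lie in $\Phi_\lambda$. Hence so does $\varphi_{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $L$ be the tangent space of $X$ at a general point. By Lemma \ref{tangent}, a diagram $\lambda\subset\Lambda$ is independent if and only if $\dim\Phi_\lambda=|\lambda|$ for a general frame. Since $\dim\Phi_\lambda=d-d_\lambda$, the support of $X$ is $M(L)$.

Next let $\nu\subset\Lambda$ be a diagram, and let $\lambda\subset\nu$ be independent of size $r(\nu)$. For each corner $u$ of $\lambda$ in $\nu$, the diagram $\lambda+u$ is not independent, so $\varphi_u\in\Phi_\lambda$ for general frames. Lemma \ref{nojump} gives
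$$d-d_\nu=\dim\Phi_\nu=\dim\Phi_\lambda=r(\nu).$$

Conversely, let $L\subset T$ be any linear subspace, and let $\overline L$ be its closure in $Y$. The translations of the chart $T$ are induced by elements of $G$. At every point of $L$, the tangent space of $\overline L$ is therefore identified with $L$ by a suitable frame. By the first paragraph, the support of $\overline L$ is $M(L)$.
\end{proof}

\end{document}
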